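\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in, right=1in, bottom=1.15in, top=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Cand}{\mathrm{Cand}}
\newcommand{\Contraction}{\textnormal{\textsc{Contraction}}_\infty}
\newcommand{\NonExp}{\textnormal{\textsc{NonExp}}_\infty}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\title{The Query Complexity of Computing\\ a Fixed Point of Contraction Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the deterministic query complexity of finding an $\eps$-fixed point of a
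contraction map $f:[0,1]^k\to[0,1]^k$ under the $\ell_\infty$-norm, in the worst case over
the contraction factor, is
$k\log_2(1/\eps)\pm O\big(k\log(k\log(1/\eps))\big)$.
The upper bound halves the leading constant of Chen, Li and Yannakakis, and the lower bound
answers their question about optimality. We also prove an $\Omega(k\log(1/\eps))$ lower bound
for randomized algorithms whenever $\eps$ and the contraction gap are at most $k^{-1-c}$, for any fixed $c>0$.
\end{abstract}

\section{Introduction}

A self-map $f$ of a metric space is a \emph{$(1-\gamma)$-contraction} if it multiplies every
distance by at most $1-\gamma$, and is \emph{non-expansive} if it increases no distance.
Banach's theorem \cite{Ban22} says that a contraction of a complete space has exactly one fixed
point, to which its iterates converge. The cube $[0,1]^k$ under the $\ell_\infty$-norm is of
special interest in computer science, because Markov decision processes, Shapley's stochastic
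games \cite{Sha53,EY10} and Condon's simple stochastic games \cite{Con92} all lead to
contractions of this space. In these applications the accuracy $\eps$ and the gap $\gamma$ can
be exponentially small in the input size, which makes iteration too slow.

We work in the black-box model. An algorithm evaluates $f$ at points of its choice and must
output an \emph{$\eps$-fixed point}, that is, a point $x$ with $\norm{f(x)-x}\le\eps$. We call
this problem $\Contraction(\eps,\gamma,k)$ when $f$ is promised to be a $(1-\gamma)$-contraction,
and $\NonExp(\eps,k)$ when $f$ is only promised to be non-expansive. Our goal is to determine
how many evaluations are needed. All logarithms are in base $2$.

\vspace{0.2cm}
\noindent\textbf{Prior work.}
Banach's iteration uses $O((1/\gamma)\log(1/\eps))$ queries. Halpern's iteration \cite{Hal67}
uses $O(1/\eps)$ queries in every dimension, even for non-expansive maps \cite{SaS17,CC23}.
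Shellman and Sikorski obtained $O(\log(1/\eps))$ queries for $k=2$ \cite{SS02} and
$O(\log^k(1/\eps))$ queries in general \cite{SS03}. Chen, Li and Yannakakis \cite{CLY25} gave
the first polynomial bound, $O(k\log(1/\eps))$. Their analysis yields
$k\log(1/(\eps\gamma))+O(k)$ queries for a given $\gamma$, and
\[
2k\log(1/\eps)+O(k)
\]
queries for arbitrary $\gamma$ and for non-expansive maps. The only lower bound known to them
was the one-dimensional $\Omega(\log(1/\eps))$, and they asked whether their upper bound is tight.

Later work has concentrated on running time. It was brought down to
$O(\log^{\lceil k/2\rceil}(1/\eps))$ \cite{CLY26a}, then to subexponential \cite{FH26,CLY26b} and
quasipolynomial \cite{SF26}, and finally to polynomial by OpenAI \cite{Ope26}; see the account by
Fearnley \cite{Fea26}. To our knowledge, none of these works lowers the query bound of
\cite{CLY25} or answers the question of its tightness.

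\vspace{0.2cm}
\noindent\textbf{Our contribution.}
We give an algorithm with leading constant $1$ in place of $2$, and we prove that this constant is optimal.

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $0<\eps<1$, there is a deterministic algorithm for $\NonExp(\eps,k)$, and hence for
$\Contraction(\eps,\gamma,k)$ with any $\gamma$, that makes at most $k\log(12k/\eps)+1$ queries.
\end{theorem}

\begin{theorem}\label{thm:det}
For all $k\ge 1$ and $0<\eps\le1/4$, every deterministic algorithm for $\NonExp(\eps,k)$ makes at least
\[
k\log(1/\eps)-k\log\big(16k^2\log(1/\eps)\big)
\]
queries in the worst case.
\end{theorem}

As observed in \cite{CLY25}, if $f$ is non-expansive then $(1-\gamma)f$ is a
$(1-\gamma)$-contraction whose $\eps$-fixed points are $(\eps+\gamma)$-fixed points of $f$. So for
$\gamma\le\eps$, the problem $\Contraction(\eps,\gamma,k)$ is at least as hard as $\NonExp(2\eps,k)$.
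This gives our main result.

\begin{corollary}\label{cor:sharp}
For $\gamma\le\eps\le1/8$, the deterministic query complexities of $\Contraction(\eps,\gamma,k)$
and $\NonExp(\eps,k)$ are both
$k\log(1/\eps)\pm O\big(k\log(k\log(1/\eps))\big)$.
In particular, they are $(1+o(1))\,k\log(1/\eps)$ whenever $\eps\to0$ and $\log k=o(\log(1/\eps))$.
\end{corollary}

The condition $\log k=o(\log(1/\eps))$ covers every fixed dimension, as well as the exponentially
small accuracies that arise from games. Our next theorem shows that the order $k\log(1/\eps)$
cannot be avoided by using randomness, nor by assuming that the gap $\gamma$ is only polynomially
small.

\begin{theorem}\label{thm:rand}
There is an absolute constant $c_0>0$ such that the following holds. Let $k\ge2$ and
$\beta:=\max(\eps,\gamma)\le c_0$. Every randomized algorithm that solves
$\Contraction(\eps,\gamma,k)$ with probability at least $2/3$ makes, on some input, an expected number of queries that is
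\[
\Omega\left(k\log\Big(1+\frac1{k\beta}\Big)\cdot\frac{\log(1/\eps)}{\log(1/\beta)}\right).
\]
\end{theorem}

If $\beta\le k^{-1-c}$, then $1/(k\beta)\ge(1/\beta)^{c/(1+c)}$. If $\beta=\eps\ge1/k$, then
$k\log(1+1/(k\eps))\ge1/\eps$. Together with Theorem~\ref{thm:upper} and Halpern's iteration, this
gives the following.

\begin{corollary}\label{cor:theta}
Fix $c>0$ and let $k\ge2$. If $\max(\eps,\gamma)\le\min(c_0,k^{-1-c})$, then the deterministic and
randomized query complexities of $\Contraction(\eps,\gamma,k)$ are $\Theta(k\log(1/\eps))$.
If $1/k\le\eps\le c_0$, then those of $\NonExp(\eps,k)$ are $\Theta(1/\eps)$.
\end{corollary}

The exponent $-1-c$ cannot be replaced by $-1+c$ for either parameter: Halpern's iteration would then be
faster in the case of $\eps$, and Banach's in the case of $\gamma$.

\vspace{0.2cm}
\noindent\textit{Remark.}
Our results concern queries only. Like the algorithm of \cite{CLY25}, ours maintains an
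exponentially large set, and it does not run in polynomial time.

\vspace{0.2cm}
\noindent\textbf{Other Related Work.}
Polynomial query bounds are known for the $\ell_2$-norm \cite{HKS99} and for all $\ell_p$-norms
\cite{HLSW25}. Lower bounds of order $1/\eps$ for non-expansive maps are known in Hilbert spaces of
high dimension \cite{PR22} and for Mann-type iterations in normed spaces \cite{CC23}. Lower bounds under
the $\ell_\infty$-norm for \emph{stochastic} oracles are given in \cite{DGM26}. Our lower bounds
apply to arbitrary algorithms with an exact oracle. They can be compared with the
$\Theta(k\log(1/\eps))$ bound of Nemirovski and Yudin \cite{NY83} for convex minimization over the cube.

\subsection{Sketch of the Main Algorithm and the Lower Bounds}

We keep the framework of \cite{CLY25}. It maintains a set of candidate solutions, queries a
\emph{balanced point} of this set, and discards at least half of the candidates by removing one
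\emph{pyramid} for each coordinate. The factor $2$ in \cite{CLY25} comes from the number of candidates.
A coordinate in which $f$ barely moves the query point may cut very close to the fixed point, so the
candidates are taken from a grid of spacing about $\eps^2$.

We use instead the freedom that such a coordinate offers: when the displacement is tiny, we
may treat it as having either sign. We choose the signs so that they are monotone in an
order defined by rounded pyramids. The chosen signs then agree with an auxiliary piecewise linear
contraction, whose fixed point is an $\eps$-fixed point of $f$. This fixed point solves a linear system with one of
only $O(k/\eps)^k$ descriptions, and the solutions of these systems are our candidates.

For Theorem~\ref{thm:det}, an adversary keeps a set of grid points and gives answers that move
closer to all of them. It can keep half of the points in each round, except for those whose two largest
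coordinate distances to the query are nearly tied. Such points lie on at most $k^2$ hyperplanes. When one
of these hyperplanes is heavy, the adversary restricts its set to it, which can happen only $k$ times.
This step is in the spirit of the thickness-restoring step of Raz and McKenzie \cite{RM99}.

For Theorem~\ref{thm:rand}, we start from a planar map that drifts toward one end of a hidden
diagonal line. Maps of this kind were used in \cite{CLY25} to rule out strong approximation for
non-expansive maps. We chain $k/2$ of them on slowly shrinking squares, much as in the resisting oracles of
\cite{NY83}. The new ingredient is that each guess of an end leads to an independent
copy of the rest of the chain. This prevents an algorithm from running its $k/2$ binary searches in parallel.

\section{Preliminaries}

\begin{definition}[Contraction]
A map $f:[0,1]^k\to[0,1]^k$ is a \emph{$(1-\gamma)$-contraction}, where $0<\gamma<1$, if
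$\norm{f(x)-f(y)}\le(1-\gamma)\norm{x-y}$ for all $x,y$. It is \emph{non-expansive} if
$\norm{f(x)-f(y)}\le\norm{x-y}$ for all $x,y$.
\end{definition}

If $f$ is a $(1-\gamma)$-contraction with fixed point $x^*$, then
$\norm{x-x^*}\le\norm{x-f(x)}+(1-\gamma)\norm{x-x^*}$. So every $\eps$-fixed point lies within
distance $\eps/\gamma$ of $x^*$. Rescaling the domain and the range by the same factor preserves
Lipschitz constants, so we may work in a cube of any size.

\vspace{0.2cm}
\noindent\textbf{Notation.}
We write $[k]=\{1,\dots,k\}$, and $\med(a,b,c)$ for the median of three numbers. For $a\le c$,
this is the point of $[a,c]$ nearest to $b$. Maxima, minima and medians of $L$-Lipschitz functions
are $L$-Lipschitz, and a map is $L$-Lipschitz under the $\ell_\infty$-norm exactly when each of its
coordinates is. We set $\sgn(t)=+1$ for $t\ge0$ and $\sgn(t)=-1$ for $t<0$. Following \cite{CLY25},
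the \emph{pyramid} with apex $x$, coordinate $i$ and sign $\phi\in\{\pm1\}$ is
\[
\calP_i(x,\phi):=\big\{y:\ \phi\cdot(y_i-x_i)=\norm{y-x}\big\}.
\]

\section{Characterizing an Approximate Fixed Point}\label{sec:char}

In this section and the next, $f:[0,1]^k\to[0,1]^k$ is non-expansive, $v(x):=f(x)-x$, and
\[
n:=\lceil2/\eps\rceil,\qquad\delta:=1/n\le\eps/2,\qquad\lambda:=1-\delta.
\]
For $i\in[k]$, let $\Psi_i$ be the set of $2k-1$ linear functions consisting of $0$ and the functions
$x\mapsto\pm\lambda x_j$ with $j\ne i$. Each of them is $\lambda$-Lipschitz and does not depend on
$x_i$. Our set of candidates is
\[
Y:=\big\{y\in[0,1]^k:\ \text{for every $i\in[k]$ there is $\psi\in\Psi_i$ with }
y_i-\psi(y)\in\delta\mathbb{Z}\big\}.
\]
It does not depend on $f$, and it contains the origin.

\begin{lemma}\label{lem:count}
$|Y|\le(4kn)^k$.
\end{lemma}
\begin{proof}
A point $y\in Y$ satisfies a system $y_i=a_i+\psi_i(y)$, $i\in[k]$, with $\psi_i\in\Psi_i$ and
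$a_i\in\delta\mathbb Z$. The right-hand side is a $\lambda$-contraction of $\mathbb R^k$, so the
system determines $y$. On the cube, $y_i-\psi_i(y)$ ranges over an interval of length at most
$1+\lambda=(2n-1)\delta$. Hence there are at most $(2k-1)\cdot2n$ choices of $(\psi_i,a_i)$ for each $i$.
\end{proof}

For $\psi\in\Psi_i$, let $r_{i,\psi}(x)$ be $x_i-\psi(x)$ rounded up to a multiple of $\delta$.
For $x,z\in[0,1]^k$ we write
\[
x\preceq_i z\quad\text{if}\quad r_{i,\psi}(x)\le r_{i,\psi}(z)\ \text{ for all }\psi\in\Psi_i.
\]
This relation is reflexive and transitive. The points below $z$ form a rounded version of
$\calP_i(z,-1)$. Indeed, since $r_{i,\psi}(z)$ is a multiple of $\delta$,
\begin{equation}\label{eq:h}
x\preceq_iz\iff x_i\le h_{i,z}(x),\qquad\text{where}\quad
h_{i,z}(x):=\min_{\psi\in\Psi_i}\big(r_{i,\psi}(z)+\psi(x)\big).
\end{equation}
The displacement $v_i$ is almost monotone in this order.

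\begin{lemma}\label{lem:order}
If $x\preceq_iz$, then $v_i(x)>v_i(z)-2\delta$.
\end{lemma}
\begin{proof}
Let $\Delta=z_i-x_i$. For every $\psi\in\Psi_i$ we have $x_i-\psi(x)<z_i-\psi(z)+\delta$, that is,
$\Delta>\psi(z-x)-\delta$. We claim that $\Delta>\norm{z-x}-2\delta$. If the norm is attained at a
coordinate $j\ne i$, choose $\psi$ with $\psi(z-x)=\lambda\norm{z-x}\ge\norm{z-x}-\delta$. If it is
attained at $i$, then $\psi=0$ gives $\Delta>-\delta$, and so $\Delta>|\Delta|-2\delta$. This proves the claim, and
\[
v_i(z)-v_i(x)=f_i(z)-f_i(x)-\Delta\le\norm{z-x}-\Delta<2\delta.\qedhere
\]
\end{proof}

Given points $x^1,x^2,\ldots$ of the cube, we assign to each $x^t$ in turn a \emph{label}
$s^t\in\{\pm1\}^k$. Its coordinate $s^t_i$ is set by the first of the following rules that applies.
\begin{enumerate}
\item[(L1)] If $x^t\preceq_ix^r$ for some $r<t$ with $s^r_i=+1$, then $s^t_i=+1$.
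\item[(L2)] If $x^r\preceq_ix^t$ for some $r<t$ with $s^r_i=-1$, then $s^t_i=-1$.
\item[(L3)] Otherwise, $s^t_i=\sgn(v_i(x^t))$.
\end{enumerate}

\begin{lemma}\label{lem:labels}
For every $i\in[k]$ the following hold.
\begin{enumerate}
\item[(a)] There are no $r,t$ with $s^r_i=-1$, $s^t_i=+1$ and $x^r\preceq_ix^t$.
\item[(b)] If $s^t_i=+1$, then $x^t\preceq_iz$ for some $z$ with $v_i(z)\ge0$.
If $s^t_i=-1$, then $z\preceq_ix^t$ for some $z$ with $v_i(z)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of points, and let $x^t$ be the newest. If it receives $-1$, then (L1)
did not apply, so it is not below a point labeled $+1$. If it receives $+1$ by (L3), then (L2) did not
apply, so it is not above a point labeled $-1$. If it receives $+1$ by (L1), then a point labeled $-1$ below it would
also be below an earlier point labeled $+1$, contradicting the inductive hypothesis. This proves (a).
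For (b), take $z=x^t$ under (L3), and use the inductive hypothesis and transitivity under (L1) and (L2).
\end{proof}

Because the order is transitive, the error of Lemma~\ref{lem:order} is paid only once, however long
a chain of forced labels is. This leads to the main lemma of the section.

\begin{lemma}\label{lem:survivor}
Suppose that none of $x^1,\dots,x^T$ is an $\eps$-fixed point of $f$. Then there is $y\in Y$ such
that $y\notin\calP_i(x^t,-s^t_i)$ for all $t\in[T]$ and $i\in[k]$.
\end{lemma}
\begin{proof}
For $i\in[k]$ define
\[
Z_i:=\{x^t:s^t_i=+1\}\cup\{z\in[0,1]^k:v_i(z)\ge2\delta\},\qquad
\widehat H_i(x):=\max_{z\in Z_i}h_{i,z}(x),
\]
where the maximum of the empty set is $-\infty$. The maximum is attained when $Z_i\neq\emptyset$, because only finitely
many distinct functions $h_{i,z}$ occur. By \eqref{eq:h},
\begin{equation}\label{eq:H}
x_i\le\widehat H_i(x)\iff x\preceq_iz\text{ for some }z\in Z_i.
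\end{equation}
Let $H_i:=\med(0,\widehat H_i,1)$. Then $H$ is a $\lambda$-contraction of the cube, and we let $y$ be its
fixed point. Each $y_i=H_i(y)$ is $0$, $1$, or of the form $r_{i,\psi}(z)+\psi(y)$. Hence $y\in Y$.

\medskip\noindent\textbf{Part 1: $y$ is an $\eps$-fixed point of $f$.}
Fix $i$. If $y_i=0$, then $v_i(y)\ge0$. If $y_i>0$, then $y_i\le\widehat H_i(y)$, so $y$ is below some
point of $Z_i$. By Lemma~\ref{lem:labels}(b), every point of $Z_i$ is below a point $z$ with
$v_i(z)\ge0$. Transitivity and Lemma~\ref{lem:order} give $v_i(y)>-2\delta$.

Now suppose that $v_i(y)>2\delta$. Then $y_i<1$, and by continuity a slight increase of the $i$-th coordinate of $y$
gives a point $z\in Z_i$. Since $\psi(z)=\psi(y)$ for all $\psi\in\Psi_i$, we have
$h_{i,z}(y)\ge z_i$. Thus $H_i(y)\ge z_i>y_i$, a contradiction. We conclude that
$\norm{v(y)}\le2\delta\le\eps$. In particular, $y\ne x^t$ for every $t$.

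\medskip\noindent\textbf{Part 2: the labels agree with $H$.} We show that
\begin{equation}\label{eq:agree}
s^t_i\cdot\big(H_i(x^t)-x^t_i\big)\ge0\qquad\text{for all $t$ and $i$.}
\end{equation}
If $s^t_i=+1$, then $x^t\in Z_i$, so $x^t_i\le\widehat H_i(x^t)$ and hence $x^t_i\le H_i(x^t)$.
Let $s^t_i=-1$. By Lemma~\ref{lem:labels}(a), $x^t$ is not below a point labeled $+1$. It is not below a
point $z$ with $v_i(z)\ge2\delta$ either. Otherwise Lemma~\ref{lem:labels}(b) would give $z'\preceq_iz$ with
$v_i(z')<0$, contradicting Lemma~\ref{lem:order}. By \eqref{eq:H} we have $x^t_i>\widehat H_i(x^t)$,
and hence $x^t_i\ge H_i(x^t)$.

\medskip
Finally, suppose that $y\in\calP_i(x^t,-s^t_i)$. By \eqref{eq:agree} and Part 1,
\[
s^t_i\cdot\big(H_i(x^t)-H_i(y)\big)\ \ge\ s^t_i\cdot(x^t_i-y_i)\ =\ \norm{x^t-y}\ >\ 0.
\]
This is impossible, since $H$ is a $\lambda$-contraction.
\end{proof}

\section{The Algorithm}

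Algorithm~\ref{alg:main} queries balanced points of the remaining candidates. Balanced points were
introduced in \cite{CLY25}, where their existence is derived from Brouwer's theorem. The fact that they can be
obtained by convex minimization appears in the polynomial-time algorithm of OpenAI; see
\cite[Lemma 3.1]{Fea26}. We include a proof of the version that we need.

\begin{lemma}\label{lem:balanced}
Let $C\subseteq[0,1]^k$ be finite and nonempty, and let $x\in[0,1]^k$ minimize
$\sum_{y\in C}\norm{x-y}$. For every $s\in\{\pm1\}^k$, at least half of $C$ lies in
$\bigcup_{i\in[k]}\calP_i(x,-s_i)$.
\end{lemma}
\begin{proof}
Coordinatewise projection onto the cube does not increase the distance to any $y\in C$, so $x$ is a
minimizer over all of $\mathbb R^k$. Move $x$ to $x+\tau s$ for a small $\tau>0$. If $y$ is outside
the union, then $s_i(y_i-x_i)>0$ for every $i$ with $|y_i-x_i|=\norm{y-x}$, so the distance to $y$
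drops by $\tau$. The distance to any other $y$ grows by at most $\tau$. Since the sum cannot
drop, at most half of $C$ is outside the union.
\end{proof}

\begin{algorithm}[t]
\caption{Query algorithm for $\NonExp(\eps,k)$}\label{alg:main}
\begin{algorithmic}[1]
\State $\Cand^0\gets Y$.
\For{$t=1,2,\ldots$}
\State \textbf{Query} a point $x^t\in[0,1]^k$ that minimizes $\sum_{y\in\Cand^{t-1}}\norm{x-y}$.
\State \textbf{if} $\norm{f(x^t)-x^t}\le\eps$ \textbf{then return} $x^t$.
\State Compute the label $s^t$ by the rules (L1)--(L3).
\State $\Cand^t\gets\Cand^{t-1}\setminus\bigcup_{i\in[k]}\calP_i(x^t,-s^t_i)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that Algorithm~\ref{alg:main} completes $T$ rounds without returning. Then $\Cand^T\ne\emptyset$ by
Lemma~\ref{lem:survivor}, and $|\Cand^T|\le2^{-T}|Y|$ by Lemma~\ref{lem:balanced}. By
Lemma~\ref{lem:count} and $n\le3/\eps$, we get $T\le k\log(4kn)\le k\log(12k/\eps)$. So the algorithm
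returns an $\eps$-fixed point within $k\log(12k/\eps)+1$ queries.
\end{proof}

\section{Lower Bound for Deterministic Algorithms}

We prove Theorem~\ref{thm:det} by an adversary argument on a cube $[0,N]^k$. A finite list of
queries and answers $(x^r,a^r)$ in this cube is \emph{consistent} if
$\norm{a^r-a^{r'}}\le\norm{x^r-x^{r'}}$ for all $r,r'$. A consistent list extends to a non-expansive
self-map of the cube by McShane's formula, as in \cite{CLY25}:
\[
f_i(x):=\min\Big(N,\ \min_r\big(a^r_i+\norm{x-x^r}\big)\Big).
\]
We say that a pair $(x,a)$ \emph{approaches} a point $y$ if
\[
\norm{a-y}\le\norm{x-y}-1.
\]
Note that this forces $\norm{a-x}\ge1$.

Our first lemma shows that the adversary can obtain consistency at no cost. Intersections of boxes are
used in a similar way to keep answers consistent in \cite{CLY26b}.

\begin{lemma}\label{lem:repair}
Let $(x^r,a^r)_{r<t}$ be consistent, let $x\in[0,N]^k$, and let $z\in\mathbb R^k$. There is
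$a\in[0,N]^k$ such that the list remains consistent when $(x,a)$ is added, and such that $(x,a)$ approaches
every $y\in[0,N]^k$ that is approached by $(x,z)$ and by all the pairs $(x^r,a^r)$.
\end{lemma}
\begin{proof}
Fix $i\in[k]$. Consider $[0,N]$ and, for each $r<t$, the interval with center $a^r_i$ and radius
$\norm{x-x^r}$. By consistency these intervals intersect pairwise, so their intersection $I_i$ is
nonempty. Let $a_i$ be the point of $I_i$ nearest to $z_i$. The extended list is then consistent.

Let $y$ be as in the statement, and let $J_i$ be the interval with center $y_i$ and radius
$\rho:=\norm{x-y}-1\ge0$. It contains $z_i$ and meets $[0,N]$. It also meets the $r$-th interval, because
\[
|a^r_i-y_i|\le\norm{x^r-y}-1\le\norm{x^r-x}+\rho.
\]
Pairwise intersecting intervals have a common point, so $J_i$ meets $I_i$. Since $z_i\in J_i$, the
nearest point $a_i$ lies in $J_i$ too. Hence $\norm{a-y}\le\rho$.
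\end{proof}

A \emph{wall} is a hyperplane of the form $y_i=c$, or $y_i\pm y_j=c$ with $i\ne j$. A finite set
$C$ is \emph{$\eta$-generic} if every wall contains either all of $C$ or at most $\eta|C|$ of its points.

\begin{lemma}\label{lem:half}
Let $C\subseteq(4\mathbb Z)^k$ be $\eta$-generic with $|C|\ge2$. For every $x\in\mathbb R^k$ there is
$z\in\mathbb R^k$ such that $(x,z)$ approaches at least $(1-k^2\eta)|C|/2$ points of $C$.
\end{lemma}
\begin{proof}
Consider the coordinates that are not constant on $C$; there is at least one. Call two of them $i,j$
equivalent if $y_i-y_j$ or $y_i+y_j$ is constant on $C$, and let $R$ contain one coordinate from each
class. On $C$, every coordinate is either constant or equal to $\pm y_i$ plus a constant for some $i\in R$. These
relations define an affine isometric embedding $E:\mathbb R^R\to\mathbb R^k$ with $E(y_R)=y$ for
all $y\in C$, where $y_R$ is the restriction of $y$ to $R$.

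Call $y\in C$ \emph{bad} if $|y_i-x_i|<1$ for some $i\in R$, or if $|y_i-x_i|$ and $|y_j-x_j|$
differ by less than $2$ for some distinct $i,j\in R$. In the second case, for one choice of the sign,
$y_i\pm y_j$ is at distance less than $2$ from $x_i\pm x_j$. An open interval of length $4$ contains at
most one multiple of $4$. So the bad points lie on at most $|R|+2\binom{|R|}2\le k^2$ walls, all
involving only coordinates in $R$. By the choice of $R$, none of these walls contains $C$. Hence at most $k^2\eta|C|$ points are bad.

Let $y\in C$ not be bad, let $i\in R$ maximize $D:=|y_i-x_i|$, and let $s=\sgn(y_i-x_i)$. Then $D\ge1$, and
$|y_j-x_j|\le D-2$ for all other $j\in R$. With $\mathbf 1$ the all-ones vector and $z^s:=E(x_R+s\mathbf 1)$, we get
\[
\norm{z^s-y}=\norm{x_R+s\mathbf 1-y_R}\le D-1\le\norm{x-y}-1.
\]
So one of $z^{+1}$ and $z^{-1}$ works for at least half of the points that are not bad.
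\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $L:=\log(1/\eps)\ge2$ and $K:=kL-k\log(16k^2L)$. We may assume that $K>0$. Set
\[
N:=4\big(\lceil1/(4\eps)\rceil-1\big),\qquad\eta:=1/(k^2L),
\]
so that $0<N<1/\eps$. After the problem is rescaled to $[0,N]^k$, a solution $x$ must satisfy
$\norm{f(x)-x}\le\eps N<1$.

The adversary maintains a consistent list and a set $C$ of points that are approached by every pair in the list.
Initially $C=\{0,4,\dots,N\}^k$, which has at least $(4\eps)^{-k}$ points. It handles a query $x$ in two steps.
\begin{enumerate}
\item While some wall contains more than $\eta|C|$ points of $C$ but not all of them, it replaces $C$ by
its intersection with that wall.
\item It obtains $z$ from Lemma~\ref{lem:half}, answers with the point $a$ from Lemma~\ref{lem:repair},
and keeps in $C$ the points approached by $(x,z)$.
\end{enumerate}
Every replacement in Step 1 lowers the affine dimension of $C$, and $C$ never grows. So there are at most $k$
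replacements in the whole game. Step 2 keeps at least a $(1-1/L)/2$ fraction of $C$. Since
$(1-1/L)^{L}\ge1/4$, after $t<K\le kL$ answers and Step 1 of the next round we have
\[
|C|\ \ge\ (4\eps)^{-k}\cdot\eta^k\cdot2^{-t}(1-1/L)^t\ \ge\ (4\eps)^{-k}\cdot\eta^k\cdot2^{-t}\cdot4^{-k}
\ =\ 2^{K-t}\ >\ 1.
\]
Thus Lemma~\ref{lem:half} applies to query $t+1$. The set $C$ is still nonempty after Step 2, so the answer
satisfies $\norm{a-x}\ge1$.

Suppose that an algorithm always stops after fewer than $K$ queries. Treat its output $x$ as one more query.
The resulting list extends to a non-expansive map $f$ on which the algorithm outputs $x$, although $\norm{f(x)-x}\ge1$.
So the algorithm is incorrect.
\end{proof}

\section{Lower Bound for Randomized Algorithms}

An adaptive adversary does not suffice against randomized algorithms, so we construct a hard distribution.

\begin{lemma}\label{lem:dist}
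Let $m,b\ge1$ be integers with $2m\le k$, and let $\eps_0:=1/(16\cdot2^bm)$. There is a finitely
supported distribution $\calD$ on non-expansive self-maps of $[0,1]^k$ with the following property.
Any randomized algorithm that queries an $\eps_0$-fixed point of $f\sim\calD$ with probability at least $2/3$
makes at least $mb/12$ queries in expectation.
\end{lemma}

We prove this lemma first, and then repeat the construction at many scales to obtain Theorem~\ref{thm:rand}.

\subsection{A Tree of Hidden Diagonals}

Let $M:=2^b$ and $N:=4Mm$. We work on $[-N,N]^k$, where the accuracy $\eps_0$ becomes $1/2$. Name the
first $2m$ coordinates of $x$ as $p_1,q_1,\dots,p_m,q_m$. Any remaining coordinates are mapped to $0$.

A \emph{node} at level $j\in[m]$ is a string $w\in\{\pm1\}^{j-1}$. Every node $w$ receives a uniformly
random \emph{offset} $a_w\in\{0,4,\dots,4(M-1)\}$ and a uniformly random \emph{sign} $\sigma_w\in\{\pm1\}$,
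all independent. The \emph{true nodes} $\tau_1,\dots,\tau_m$ are defined by letting $\tau_1$ be the empty string and
$\tau_{j+1}=(\tau_j,\sigma_{\tau_j})$.

For each level $j$, a point $x$ \emph{visits} the node $w_j(x)$ and has a radius $\rho_j(x)$, given by
\[
w_j(x):=(\sgn p_1,\dots,\sgn p_{j-1}),\qquad\rho_j(x):=\min\big(N,|p_1|,\dots,|p_{j-1}|\big).
\]
Write $w=w_j(x)$, $\rho=\rho_j(x)$, $e_j:=q_j+a_w-p_j$ and $\langle t\rangle:=\med(-1,t,1)$. The two coordinates
of $f(x)$ that belong to pair $j$ are
\begin{equation}\label{eq:f}
\med\big(-\rho,\ p_j+\langle\sigma_w+e_j\rangle,\ \rho\big)\qquad\text{and}\qquad
\med\big(-\rho,\ q_j+\langle\sigma_w-e_j\rangle,\ \rho\big).
\end{equation}
We call $\langle\sigma_w\pm e_j\rangle$ the \emph{steps} of the two coordinates. If $|e_j|\ge2$, the
steps are $\sgn e_j$ and $-\sgn e_j$. They point toward the diagonal $p_j-q_j=a_w$ and do not depend on $\sigma_w$.
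If $|e_j|<2$, we say that $x$ \emph{opens} $w$. For a given $x$, this happens for at most one value of $a_w$.

\begin{lemma}
The map $f$ is a non-expansive self-map of $[-N,N]^k$.
\end{lemma}
\begin{proof}
The values lie in the cube because $0\le\rho_j\le N$. Fix $j$ and two points $x,x'$. For a fixed node $w$, the functions
\begin{align*}
p_j+\langle\sigma_w+e_j\rangle&=\med(p_j-1,\ q_j+a_w+\sigma_w,\ p_j+1),\\
q_j+\langle\sigma_w-e_j\rangle&=\med(q_j-1,\ p_j-a_w+\sigma_w,\ q_j+1)
\end{align*}
and $\rho_j$ are $1$-Lipschitz. So if $w_j(x)=w_j(x')$, each expression in \eqref{eq:f} changes by at most
$\norm{x-x'}$. Otherwise $\sgn p_r\ne\sgn p'_r$ for some $r<j$, and each changes by at most
\[
\rho_j(x)+\rho_j(x')\le|p_r|+|p'_r|=|p_r-p'_r|\le\norm{x-x'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:opens}
If $\norm{f(x)-x}\le1/2$, then $x$ visits and opens all $m$ true nodes.
\end{lemma}
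\begin{proof}
We show by induction on $j$ that $w_j(x)=\tau_j$ and $\rho_j(x)\ge4M(m-j+1)$, and along the way that $x$ opens $\tau_j$. The
two conditions hold for $j=1$. Assume them for $j$ and drop the subscripts, so that $\rho\ge4M$ and $0\le a\le4M-4$.

Suppose that a coordinate of this pair has value $u$ and step $s\in\{\pm1\}$. Its new value $u'$ satisfies
$su'\ge\min(su+1,\rho)$. Since $|u'-u|\le1/2$, it follows that
\begin{equation}\label{eq:wall}
su\ge\rho-1/2.
\end{equation}
If $|e|\ge2$ and $s=\sgn e$, then \eqref{eq:wall} gives $sp\ge\rho-1/2$ and $-sq\ge\rho-1/2$. Then
$|e|=s(q+a-p)\le a+1-2\rho<0$, which is absurd. So $x$ opens $\tau_j$.

If $\sigma e\ge0$, then the step of $p$ is $\sigma$, and $\sigma p\ge\rho-1/2$. If $\sigma e<0$, then the step of
$q$ is $\sigma$, and $\sigma p=\sigma q+\sigma a-\sigma e\ge\rho-1/2-a$. In both cases $\sigma p>\rho-4M\ge0$.
For $j<m$, this gives $w_{j+1}(x)=\tau_{j+1}$ and $\rho_{j+1}(x)=\min(\rho,|p|)\ge\rho-4M$.
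\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
We strengthen the oracle. On a query $x$, it gives a \emph{report} for each visited node $w=w_j(x)$. The report is
$(a_w,\sigma_w)$ if $x$ opens $w$, and $\sgn e_j$ otherwise. The reports and $x$ determine $f(x)$.

Consider a deterministic algorithm that makes $T$ queries and queries a $(1/2)$-fixed point with probability $P$.
Let $n_j$ be the number of queries that visit $\tau_j$ when no earlier query has opened it. We bound
$\sum_j\mathbb E[n_j]$ from both sides.

\medskip\noindent\textbf{Part 1: a query visits few unopened true nodes.}
Condition on the reports received before some query. This event depends only on the offsets and on the signs of
the nodes opened so far. Hence the signs of the unopened nodes are still independent and uniform. The next
query is determined, and the nodes that it visits form a path from the root. The $r$-th unopened node on this
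path can be true only if the path follows the signs of the $r-1$ unopened nodes before it. This has probability
$2^{-(r-1)}$. So the query visits at most $2$ unopened true nodes in expectation. Summing over the queries,
\[
\sum_{j\in[m]}\mathbb E[n_j]\le2\,\mathbb E[T].
\]

\noindent\textbf{Part 2: opening a node takes many visits.}
Fix $j$ and an integer $h$ with $0\le h<b$. Fix all signs, which determines $\tau_j$, and all offsets other than
$a_{\tau_j}$. Until $\tau_j$ is opened, the run is determined by the sequence of one-bit reports for $\tau_j$.
There are $2^h-1$ such sequences of length less than $h$. After each of them, the next visit opens $\tau_j$ for at most one
value of its offset. So $\tau_j$ is opened within its first $h$ visits with probability at most $2^h/M\le1/2$.
By Lemma~\ref{lem:opens}, it is eventually opened with probability at least $P$. Thus $\Pr[n_j>h]\ge P-1/2$,
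and summing over $h$ gives $\mathbb E[n_j]\ge b(P-1/2)$.

\medskip
Together the two parts give $\mathbb E[T]\ge mb(P-1/2)/2$. This inequality is linear in $P$, so averaging over the
coins extends it to randomized algorithms. For $P\ge2/3$ it gives $\mathbb E[T]\ge mb/12$.
\end{proof}

\subsection{Repeating the Construction at Many Scales}

Let $\gamma<1/2$ and $\kappa:=\gamma^2/3$. The next lemma hides one contraction near the fixed point of another.

\begin{lemma}\label{lem:glue}
Let $h$ be a $(1-2\gamma)$-contraction of $[0,1]^k$ with fixed point $y$. Let $B\subseteq[0,1]^k$ be an axis-parallel cube
of side $\kappa$ containing $y$, let $\pi$ be the coordinatewise projection onto $B$, and let $G:B\to B$ be a
$(1-\gamma)$-contraction. There is a $(1-\gamma)$-contraction $F$ of $[0,1]^k$ such that
\begin{enumerate}
\item[(a)] $F(x)=G(x)$ for $x\in B$;
\item[(b)] $F(x)=h(x)$ when $\norm{x-y}\ge\gamma$;
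\item[(c)] $F(x)$ is determined by $x$, the map $h$, and the single value $G(\pi(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(x):=(1-\gamma)(\norm{x-y}-3\kappa)$. Let $F_i(x)$ be the point nearest to $h_i(x)$ in the interval
\[
\Big[\min\big(G_i(\pi(x)),\,y_i-\varphi(x)\big),\ \max\big(G_i(\pi(x)),\,y_i+\varphi(x)\big)\Big].
\]
Then (c) holds. The function $F_i$ is a median of $(1-\gamma)$-Lipschitz functions, and $F_i(x)$ lies between
$h_i(x)$ and $G_i(\pi(x))$. So $F$ is a $(1-\gamma)$-contraction of the cube. For $x\in B$ we have
$\varphi(x)\le-2\kappa(1-\gamma)\le-\kappa$, so both ends of the interval equal $G_i(x)$, which gives (a).
If $\norm{x-y}\ge\gamma$, then $\gamma\norm{x-y}\ge3\kappa$, and so
$\varphi(x)\ge(1-2\gamma)\norm{x-y}\ge|h_i(x)-y_i|$. The interval then contains $h_i(x)$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Every $(1-\beta)$-contraction is a $(1-\gamma)$-contraction, so we may assume that $\gamma=\beta\ge\eps$. Let
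\[
m:=\min\Big(\Big\lfloor\frac k2\Big\rfloor,\Big\lfloor\frac1{128\gamma}\Big\rfloor\Big),\quad
b:=\Big\lfloor\log\frac1{64m\gamma}\Big\rfloor,\quad Q:=\frac{mb}{12},\quad
J:=\max\Big(1,\Big\lfloor\frac{\log(1/\eps)}{\log(1/\kappa)}\Big\rfloor\Big).
\]
For $c_0$ small enough we have $m,b\ge1$ and $Q\ge2$, since either $m\ge24$ or $b\ge24$. The accuracy in
Lemma~\ref{lem:dist} satisfies $\eps_0\ge4\gamma$. Moreover,
\[
Q=\Omega\big(k\log(1+1/(k\gamma))\big)\qquad\text{and}\qquad J=\Omega\big(\log(1/\eps)/\log(1/\gamma)\big).
\]
For the first estimate, if $m=\lfloor k/2\rfloor$ then $1/(64m\gamma)\ge\max(2,1/(32k\gamma))$, and
otherwise $m=\Omega(1/\gamma)$ while $k\log(1+1/(k\gamma))\le2/\gamma$. It suffices to prove a lower bound of $JQ/2$.

\medskip\noindent\textbf{The instance.}
Draw $f^1,\dots,f^J$ independently from $\calD$. Let $h^j:=(1-2\gamma)f^j$, with fixed point $y^j$. By a fixed rule,
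choose a cube $B_j\subseteq[0,1]^k$ of side $\kappa$ containing $y^j$. Let $\pi_j$ be the projection onto $B_j$, and let
$\theta_j:[0,1]^k\to B_j$ be the bijection given by scaling and translation. Set $F^J:=h^J$. For $j<J$, let $F^j$ be
obtained from Lemma~\ref{lem:glue} with $h=h^j$ and $G=\theta_j\circ F^{j+1}\circ\theta_j^{-1}$. The input is $F^1$.

For a point $x$, put $x^{(1)}:=x$ and $x^{(j+1)}:=\theta_j^{-1}(\pi_j(x^{(j)}))$. The point $x^{(j)}$ depends only on $x$ and
$f^1,\dots,f^{j-1}$. We say that $x$ \emph{solves scale $j$} if $x^{(r)}$ is a $4\gamma$-fixed point of $f^r$ for all
$r\le j$. Every point solves scale $0$. Any $u$ with $\norm{u-y^j}<\gamma$ is a $4\gamma$-fixed point of $f^j$, because
\begin{equation}\label{eq:near}
\norm{f^j(u)-u}\le\norm{f^j(u)-h^j(u)}+\norm{h^j(u)-y^j}+\norm{y^j-u}\le4\gamma.
\end{equation}
So parts (b) and (c) of Lemma~\ref{lem:glue} give the following property.
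\begin{itemize}
\item[$(\star)$] If $x$ does not solve scale $j$, then $F^1(x)$ is determined by $x$, the maps
$f^1,\dots,f^{j-1}$, and the single value $f^j(x^{(j)})$.
\end{itemize}

We claim that every $\eps$-fixed point $x$ of $F^1$ solves scale $J$. If $J=1$, this holds because
$\eps+2\gamma\le4\gamma$. Otherwise $\eps\le\kappa^J$. Let $z$ be the fixed point of $F^1$. By part (a) of
Lemma~\ref{lem:glue}, $z^{(j)}$ is the fixed point of $F^j$ and lies in $B_j$, so $\norm{z^{(j)}-y^j}\le\kappa$.
The map $x\mapsto x^{(j)}$ is $\kappa^{-(j-1)}$-Lipschitz, and $\norm{x-z}\le\eps/\gamma$. Hence
$\norm{x^{(j)}-y^j}\le\kappa/\gamma+\kappa<\gamma$ for all $j\le J$, and the claim follows from \eqref{eq:near}.

\medskip\noindent\textbf{Counting the queries.}
Let $\mathcal A$ be an algorithm for $\Contraction(\eps,\gamma,k)$ with finite expected cost. Append its output as a last query,
and let $T$ be the resulting number of queries. Let $T_j$ be the index of the first query that solves scale $j$, or
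$T$ if there is none. Then $1=T_0\le T_1\le\dots\le T_J\le T$.

Fix $j\in[J]$. We build an algorithm with oracle $f^j\sim\calD$. It samples $f^1,\dots,f^{j-1}$ itself and simulates
$\mathcal A$. A query $x$ that does not solve scale $j-1$ is answered without the oracle, by $(\star)$. For any other
query it asks for $f^j(x^{(j)})$. It stops if $x^{(j)}$ is a $4\gamma$-fixed point of $f^j$, and otherwise answers by $(\star)$.

This algorithm makes at most $T_j-T_{j-1}+1$ oracle calls. By the claim, it queries an $\eps_0$-fixed point of $f^j$ with
probability at least $2/3$. Lemma~\ref{lem:dist} gives $\mathbb E[T_j-T_{j-1}]\ge Q-1\ge Q/2$. Summing over $j$, the expected
number of queries of $\mathcal A$ is $\mathbb E[T-1]\ge JQ/2$.
\end{proof}

\section{Conclusions and Discussions}

At high accuracy, and with no assumption on the contraction factor, the deterministic query complexity of finding an $\eps$-fixed point under the
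$\ell_\infty$-norm is $(1+o(1))\,k\log(1/\eps)$. In other words, an optimal algorithm gains one bit of the solution per query,
although every answer consists of $k$ real numbers. Randomization saves at most a constant factor.

Several questions remain open. For $\NonExp(\eps,k)$ with $\eps\le1/k$ and $\eps=k^{-1-o(1)}$, the lower bound
$\Omega(k\log(1+1/(k\eps)))$ and the upper bound $O(\min(1/\eps,k\log(1/\eps)))$ can differ by a factor of up to $O(\log k)$.
We do not know the leading constant for randomized algorithms, nor the exact second-order term for deterministic ones.
Finally, the problem can now be solved with an optimal number of queries and, by a different algorithm, in polynomial time
\cite{Ope26,Fea26}. It would be interesting to achieve both at once.

\end{document}
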